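# A short proof of the Juhász–Shelah theorem on left-separated spaces and calibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Shelah showed that adding Cohen reals produces hereditarily Lindelöf, countably tight spaces with prescribed calibers. We prove their theorem, for the same spaces in the same model, in about a page. The hereditary Lindelöf property and countable tightness are the two halves of one symmetric lemma, and the calibers are found by the pigeonhole principle. The proof also works for random reals.

## 1. Introduction

Let $\mathbf R$ be the class of uncountable regular cardinals. A cardinal $\rho\in\mathbf R$ is a *caliber* of a space $X$ if among any $\rho$ nonempty open sets there are $\rho$ with a common point. We write $\operatorname{Cal}(X)$ for the class of these $\rho$, and $d(X)$ for the density of $X$. Nothing is lost by omitting $\omega$, which is never a caliber of an infinite Hausdorff space.

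A space is *countably tight* if every point in the closure of a set is in the closure of a countable subset of it. A well-ordering *left-separates* a space if its initial segments are closed.

**Theorem** (Juhász–Shelah [4]). *Let $\nu\ge\omega$ be a limit ordinal, and add $|\nu|$ Cohen reals to any model $V$ of ZFC. In the extension there is a zero-dimensional Hausdorff topology on $\nu$, left-separated by the natural order, for which the following hold. Here $X_\delta$ denotes the subspace $\delta$, for $\delta\le\nu$.*

* **(a)** *$X_\nu$ is hereditarily Lindelöf.*
* **(b)** *$X_\nu$ is countably tight.*
* **(c)** *For every limit ordinal $\delta$ with $\omega\le\delta\le\nu$, we have $d(X_\delta)=\operatorname{cf}\delta$ and $\operatorname{Cal}(X_\delta)=\mathbf R\setminus\{\operatorname{cf}\delta\}$.*

*Consequently, in the extension:*

* **(d)** *For every countable set $A\subseteq\mathbf R$ of cardinals $\le\nu$, there is a hereditarily Lindelöf, countably tight, zero-dimensional Hausdorff space $X$ with $\operatorname{Cal}(X)=\mathbf R\setminus A$.*

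These are Lemmas 2.1–2.3 and Theorem 2.4 of [4]. They show that results of Arhangel'skiĭ [1] and of Juhász and Szentmiklóssy [6], which bound density in terms of calibers, are consistently sharp. Some bound on $A$ is necessary in (d), because a hereditarily Lindelöf Hausdorff space has at most $2^\omega$ points.

### Previous work

The only proof of the whole theorem that I know is the original one. It consists of three separate arguments with names and conditions:

* For (a), it decides $\omega_1$ points and neighbourhoods, forms a $\Delta$-system of the deciding conditions, and amalgamates two of them.
* For (b), it reflects a condition into a countable elementary submodel and performs a second, different amalgamation.
* For (c), it decides $\rho$ neighbourhoods, extends each deciding condition, and uses the chain condition to put $\rho$ of the extensions into the generic filter.

Juhász and Shelah [5] later extended the argument for (a) to obtain spaces of singular density. Scheepers [9] quotes (a), (b) and the density computation from [4], and derives further properties of these spaces.

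### What is new

One short lemma replaces the first two arguments. We apply the $\Delta$-system lemma in the extension, directly to neighbourhoods of $\omega_1$ points. All these points already satisfy the root, and genericity takes care of the rest in both directions at once. A later point enters an earlier neighbourhood, which gives (a). An earlier point enters a later neighbourhood, which gives (b).

The third argument is not needed, because fewer than $\operatorname{cf}\delta$ nonempty open subsets of $X_\delta$ are all met by one countable interval.

Thus there are no elementary submodels and no amalgamations of deciding conditions. Forcing enters only through two textbook facts, recalled with their proofs in §2. As a by-product, the theorem also holds after adding random reals (§4).

The space, the density argument in (c), and the topological sum in (d) come from [4]. Using genericity over the first $\omega$ terms of a sequence is a classical device from the theory of HFD and HFC spaces of Hajnal and Juhász; see [3]. The conclusion of our lemma is an ordered variant of a property introduced by Tkachenko [10], now called the *pointed ccc*; see [2].

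## 2. The space

Let $E=\{(\alpha,\beta):\alpha<\beta<\nu\}$. A *condition* is a finite partial function from $E$ to $2$. Since $|E|=|\nu|$, this is the forcing that adds $|\nu|$ Cohen reals. Let $F:E\to2$ be generic over $V$. **We work in $V[F]$ throughout.**

For $\beta<\nu$ define $x_\beta\in2^\nu$ by

$$
x_\beta(\alpha)=
\begin{cases}
F(\alpha,\beta)&\text{if }\alpha<\beta,\\
1&\text{if }\alpha=\beta,\\
0&\text{if }\alpha>\beta.
\end{cases}
$$

Give $\nu$ the topology induced by the injection $\beta\mapsto x_\beta$ into the Cantor cube $2^\nu$. It is zero-dimensional and Hausdorff. Its *basic* open sets are

$$[\varepsilon]=\{\beta<\nu:\varepsilon\subseteq x_\beta\},$$

where $\varepsilon$ is a finite partial function from $\nu$ to $2$. Each point $\xi$ is the least element of its basic neighbourhood $\{\beta:x_\beta(\xi)=1\}$. Hence final segments are open, and the space is left-separated.

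For a countable $S\subseteq\nu$ in $V$, put $V_S=V[F\restriction(S\times S)]$. In particular $V_\emptyset=V$. We use two standard facts; see [7, Chapter VIII, §2].

**(F1)** *Every $\omega$-sequence of elements of $V$ belongs to some $V_S$. Moreover, $S$ can be taken to contain any given countable subset of $\nu$.*

Indeed, by the ccc, each term of the sequence is decided by a countable maximal antichain. Put into $S$ all ordinals occurring in these antichains. For a sequence enumerating the given subset, also put in all the values so decided.

**(F2)** *If $\langle p_n:n<\omega\rangle\in V_S$ is a sequence of conditions whose domains are disjoint from each other and from $S\times S$, then $p_n\subseteq F$ for some $n$.*

Indeed, by the product lemma, the part of $F$ outside $S\times S$ is Cohen generic over $V_S$. Every condition, being finite, is compatible with some $p_n$. So the conditions extending some $p_n$ form a dense set, and this set belongs to $V_S$.

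## 3. The proof

**Lemma.** *Let $\beta_i$ $(i<\omega_1)$ be distinct points, and let $U_i$ be a basic neighbourhood of $\beta_i$. Then there are $i<j$ such that both of the following hold:*

$$
\beta_j\ge\min U_i\ \Longrightarrow\ \beta_j\in U_i,
\qquad\qquad
\beta_i\ge\min U_j\ \Longrightarrow\ \beta_i\in U_j .
$$

*Proof.* By the $\Delta$-system lemma we may pass to an uncountable subsequence with $U_i=[\sigma]\cap[\eta_i]$, where the $\eta_i$ have pairwise disjoint domains. Note that every $\beta_i$ lies in $[\sigma]$.

By (F1), choose $S$ such that $\langle(\beta_n,\eta_n):n<\omega\rangle\in V_S$ and $\{\beta_n\}\cup\operatorname{dom}\eta_n\subseteq S$ for all $n<\omega$. As $S$ is countable, we can fix $j\ge\omega$ such that $\{\beta_j\}\cup\operatorname{dom}\eta_j$ is disjoint from $S$. For $n<\omega$ define a condition $p_n$ by

$$
\begin{aligned}
p_n(\alpha,\beta_j)&=\eta_n(\alpha)&&\text{for }\alpha\in\operatorname{dom}\eta_n,\ \alpha<\beta_j,\\
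p_n(\alpha,\beta_n)&=\eta_j(\alpha)&&\text{for }\alpha\in\operatorname{dom}\eta_j,\ \alpha<\beta_n .
\end{aligned}
$$

The domains of the $p_n$ are disjoint from each other and from $S\times S$. The sequence $\langle p_n:n<\omega\rangle$ belongs to $V_S$, because the ordinal $\beta_j$ and the finite function $\eta_j$ belong to $V$. By (F2), $p_i\subseteq F$ for some $i<\omega$.

Let $(k,l)$ be either $(i,j)$ or $(j,i)$, and suppose that $\beta_k\ge\xi=\min U_l$. Below $\beta_k$, the functions $\eta_l$ and $x_{\beta_k}$ agree because $p_i\subseteq F$. At $\beta_k$, the function $\eta_l$ is undefined, by the choice of $S$ and $j$. Above $\beta_k$, both take only the value $0$, because $\eta_l\subseteq x_\xi$. Hence $\beta_k\in[\sigma]\cap[\eta_l]=U_l$. ∎

**Proof of (a).** Otherwise some family $\mathcal U$ of basic open sets has no countable subfamily with the same union. Recursively for $i<\omega_1$, let $\beta_i$ be the least point of $\bigcup\mathcal U\setminus\bigcup_{k<i}U_k$, and choose $U_i\in\mathcal U$ containing $\beta_i$. For all $i<j$ we then have $\beta_j>\beta_i\ge\min U_i$ and $\beta_j\notin U_i$. This contradicts the first implication of the Lemma. ∎

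**Proof of (b).** Suppose that $\xi$ is in the closure of $Y$ but not in the closure of any countable subset of $Y$. Recursively for $i<\omega_1$, choose a basic neighbourhood $U_i$ of $\xi$ that misses $\{\beta_k:k<i\}$ and has least element $\xi$, and pick $\beta_i\in U_i\cap Y$. For all $i<j$ we then have $\beta_i\ge\xi=\min U_j$ and $\beta_i\notin U_j$. This contradicts the second implication of the Lemma. ∎

**Proof of (c).** For $\gamma<\delta$ let $I_\gamma=[\gamma,\gamma+\omega)$, a countable subset of $\delta$. We claim:

$$\text{every nonempty open }U\subseteq X_\delta\text{ meets }I_\gamma\text{ for all sufficiently large }\gamma<\delta.\tag{$*$}$$

Coordinates $\ge\delta$ vanish on $X_\delta$, so $U\supseteq[\varepsilon]\cap\delta$ for some $\varepsilon$ with $\operatorname{dom}\varepsilon\subseteq\delta$. Whenever $\operatorname{dom}\varepsilon\subseteq\gamma<\delta$, apply (F2) with $S=\emptyset$ to the conditions given by $p_n(\alpha,\gamma+n)=\varepsilon(\alpha)$ for $\alpha\in\operatorname{dom}\varepsilon$. It yields an $n$ with $\gamma+n\in U$, proving $(*)$.

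Let $C$ be cofinal in $\delta$ of order type $\operatorname{cf}\delta$. By $(*)$, the set $D=\bigcup_{\gamma\in C}I_\gamma$ is dense. Every dense set is cofinal, since final segments are open. Hence $d(X_\delta)=|D|=\operatorname{cf}\delta$.

Now let $\rho\in\mathbf R\setminus\{\operatorname{cf}\delta\}$, and take $\rho$ nonempty open subsets of $X_\delta$. A single set of size less than $\rho$ meets them all: use $D$ if $\rho>\operatorname{cf}\delta$, and a sufficiently late $I_\gamma$ if $\rho<\operatorname{cf}\delta$. Since $\rho$ is regular, one point lies in $\rho$ of them. So $\rho$ is a caliber.

Finally, $\operatorname{cf}\delta$ is not a caliber, because no point lies in $\operatorname{cf}\delta$ of the open sets $[\gamma,\delta)$, $\gamma\in C$. ∎

**Proof of (d).** Let $X$ be the topological sum of the spaces $X_\delta$ for $\delta\in A\cup\{\omega\}$. This is a countable sum of subspaces of $X_\nu$, so it is hereditarily Lindelöf, countably tight, zero-dimensional and Hausdorff. If $\rho\in\mathbf R$, then among any $\rho$ nonempty open subsets of $X$ there are $\rho$ that meet the same summand. Since the summands are open, $\rho$ is a caliber of $X$ exactly when it is a caliber of every summand. By (c), this happens exactly when $\rho\notin A$. ∎

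This completes the proof of the Theorem.

## 4. Two complements

**The space and the model are those of [4].** The forcing $P_\nu$ used there consists of the finite partial functions from $\nu\times\nu$ to $2$ that, where defined, equal $1$ at pairs $(\alpha,\alpha)$ and $0$ at pairs $(\alpha,\beta)$ with $\alpha>\beta$. All values outside $E$ are prescribed, so $P_\nu$ gives the same extension as our forcing. Its generic function is $(\alpha,\beta)\mapsto x_\beta(\alpha)$. The topology in [4] is generated by the sets $\{\beta:x_\beta(\alpha)=e\}$ for $\alpha<\nu$ and $e\in2$, as is ours.

**The Theorem also holds with random reals in place of Cohen reals.** Let $F$ be generic for the measure algebra of $2^E$ with the fair-coin product measure. Fact (F1) still holds, because this algebra is ccc and each of its elements depends on countably many coordinates.

Fact (F2) holds whenever the sizes $|p_n|$ have a finite bound $m$. Indeed, the events $\{f:p_n\subseteq f\}$ are independent and have measure at least $2^{-m}$. Their union is therefore a set of measure one. It is coded in $V_S$ and depends only on coordinates outside $S\times S$. By the standard factorization of measure algebras [8], the part of $F$ outside $S\times S$ is random over $V_S$, so $F$ belongs to this union.

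We used (F2) twice. In (c), all the $p_n$ have size $|\varepsilon|$. In the Lemma, we may choose the subsequence so that all $\eta_i$ have the same size $r$, and then $|p_n|\le2r$. The rest of §3 is unchanged.
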